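\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\bbr}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\mui}{\mu^{\mathrm{in}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Sharp weak flocking of the kinetic CS model]{Sharp criteria and rates for the weak flocking of the kinetic Cucker--Smale model with non-compact support}
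\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the kinetic Cucker--Smale model with weight $(1+r^2)^{-\beta/2}$, $0\le\beta\le1$, and coupling strength $\kappa>0$, for data whose support is unbounded in position and velocity. Every datum with finite second moments aligns in velocity. For $\beta<1$, it flocks weakly if and only if its velocity moment of order $2/(1-\beta)$ is finite. For $\beta=1$, the finiteness of $\int(1+|x|^2)e^{2|v|/\kappa}\di\mui$ is sufficient, and it is also necessary for product data, velocity-isotropic data and spatially bounded data. If all spatial moments are finite, this critical case has an explicit threshold coupling strength. For individual data with regular tails, we obtain matching upper and lower bounds on the alignment rate. Finally, solutions are unique and Lipschitz stable in the $1$-Wasserstein distance as soon as the first moments are finite.
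\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In the mean-field limit, a large Cucker--Smale (CS) ensemble obeys a nonlocal transport equation on phase space. Its large-time behavior is well understood for compactly supported data. For Maxwellians and other data with unbounded support, the known flocking theorems give sufficient conditions. We look for conditions that are also necessary, and for the true rate of alignment.

The particle model \cite{CS} for positions $x_i\in\bbr^d$ and velocities $v_i\in\bbr^d$ is
\begin{equation}\label{A-1}
\dot x_i=v_i,\qquad \dot v_i=\frac\kappa N\sum_{j=1}^N\phi(|x_j-x_i|)(v_j-v_i),
\end{equation}
where $\kappa>0$ and
\begin{equation}\label{A-2}
\phi(r)=(1+r^2)^{-\beta/2},\qquad 0\le\beta\le1 .
\end{equation}
Its kinetic counterpart \cite{HT,HL}, the KCS model, governs a probability measure $\mu_t$ on $\bbr^{2d}$:
\begin{equation}\label{A-3}
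\begin{cases}
\partial_t\mu+\nabla_x\cdot(v\mu)+\nabla_v\cdot(L[\mu]\mu)=0,\qquad \mu_0=\mui,\\[4pt]
\displaystyle L[\mu](t,x,v)=\kappa\int\phi(|x-x_\star|)(v_\star-v)\,\mu_t(\di x_\star,\di v_\star).
\end{cases}
\end{equation}
We call $\mui$ \emph{centered} if $\int x\di\mui=\int v\di\mui=0$. A Galilean change of frame always achieves this.

If $\mui$ has compact support, then the spatial diameter stays bounded and the velocity diameter decays exponentially \cite{CFRT,HL}. Otherwise, diameters are replaced by moments.

\begin{definition}[Weak flocking \cite{HWX,HW}]
A solution with a centered datum exhibits weak flocking if
\[
\cE(t):=\int|v|^2\di\mu_t\to0\quad\text{as }t\to\infty,
\qquad\text{and}\qquad \sup_{t\ge0}\int|x|^2\di\mu_t<\infty .
\]
These two properties are called velocity alignment and spatial cohesion.
\end{definition}

Unbounded positions with bounded velocities were treated in \cite{WX,HWX}. Ha and Wang \cite{HW} allowed both to be unbounded. For $\beta<1$ they proved weak flocking under high moment assumptions. For $\beta=1$ they needed bounded velocities, exponential spatial tails and large $\kappa$. They left open the critical case with polynomial tails, and the optimal rate for a given datum.

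The strongest subsequent result we know is due to Markou \cite{M}. For $0<\beta<1$, it gives weak flocking from a second spatial moment and a velocity moment of order strictly above $2/(1-\beta)$. It also gives stretched-exponential rates for stretched-exponential tails, with an atomic example showing sharpness when the spatial tail dominates. The necessity of the moment condition is not settled there, nor is sharpness for smooth densities or for dominant velocity tails. Optimal rates for a different equation, with a confining force, appear in \cite{HWc}. As for well-posedness, existence for non-compact data is known \cite{KMT,CY}, whereas the uniqueness and stability theorems of \cite{HW,HWs} require an exponential velocity moment. This leaves three questions.
\begin{itemize}
\item (Q1): Are exponential moments needed for uniqueness and stability?
\item (Q2): Exactly which data flock weakly, and what happens at $\beta=1$?
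\item (Q3): How fast does a given datum align?
\end{itemize}

The answer to (Q1) is no: first moments suffice (Theorem \ref{T1}). Our answers to (Q2) and (Q3) use the \emph{stopping radius}
\begin{equation}\label{A-4}
\cR(x,v):=\begin{cases}\jb{x}+|v|^{1/(1-\beta)},&0\le\beta<1,\\[2pt] \jb{x}\,e^{|v|/\kappa},&\beta=1,\end{cases}
\qquad \jb{x}:=\sqrt{1+|x|^2}.
\end{equation}
Up to constants, this is where a test particle sent radially away from a point mass at rest would stop. For $\beta<1$, weak flocking is equivalent to $\cR\in L^2(\mui)$. For $\beta=1$, this condition is always sufficient, and it is necessary in several natural classes of data (Theorem \ref{T2}). The tail of $\cR$ also determines the rate of alignment (Theorem \ref{T3}).

Two difficulties have to be overcome. First, the arguments in \cite{HW,M} derive cohesion from the integrability of $\sqrt{\cE}$ in time. At the endpoint moment, the effective region estimate only gives $\sqrt{\cE}\lesssim1/t$. We work instead with the mean speed $\int|v|\di\mu_t$. We show that it is integrable if $\cR\in L^p(\mui)$ for some $p>1$, and also that cohesion itself forces it to be integrable. Each trajectory can then be estimated from above and from below. Second, for $\beta=1$ the effective region can grow only linearly. Here we use a weighted functional that involves only the particles above a small speed.

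Section \ref{sec:2} recalls earlier work and states the results. Sections \ref{sec:3}, \ref{sec:4} and \ref{sec:5} address (Q1), (Q2) and (Q3), respectively. Section \ref{sec:6} records what remains open.

\medskip
\noindent\textbf{Gallery of Notation:} We write $z=(x,v)$, $s_+=\max\{s,0\}$ and $\hat v=v/|v|$, with $\hat0=0$. The set $\cP_p$ consists of the probability measures on $\bbr^{2d}$ with finite $p$-th moment, and $W_1$ is the $1$-Wasserstein distance. The symbols $\E$ and $\E_\star$ denote integration against $\mui$ in $z$ and in $z_\star$, and $\PP(G)=\E\one_G$. We regard $\phi$ as an even function on $\bbr$ and put $\Phi(s)=\int_0^s\phi$. Thus $\Phi$ is odd, increasing and $1$-Lipschitz. The relation $f\lesssim g$ means $f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$. In Sections \ref{sec:4} and \ref{sec:5}, constants may depend on $\mui$ and on fixed parameters, but not on $t$, $r$ or $z$. Note that
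\begin{equation}\label{A-5}
1+\Phi(|s|)\asymp\jb{s}^{1-\beta}\quad(\beta<1),\qquad e^{\Phi(s)}=\jb{s}+s\quad(\beta=1).
\end{equation}

\section{Preliminaries}\label{sec:2}

This section fixes the notion of solution, recalls the closest results and states ours.

\subsection{Preparatory materials}

\begin{definition}[Weak solution]
A weak solution with datum $\mui\in\cP_1$ is a narrowly continuous curve $(\mu_t)_{t\ge0}$ of probability measures which solves \eqref{A-3} in the sense of distributions, and whose mean speed $m(t):=\int|v|\di\mu_t$ is locally bounded.
\end{definition}

For a weak solution, the field $(v,L[\mu])$ is locally Lipschitz in $z$ and bounded by $C(1+|v|)$, uniformly on bounded time intervals. It therefore has a global flow $(X,V)(t,z)$. A narrowly continuous solution of a continuity equation whose field has this local regularity and is integrable against $\mu_t\di t$ on bounded time intervals is transported by the flow \cite[Proposition 8.1.8]{AGS}. Hence $\mu_t=(X,V)(t)\#\mui$.

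Let $(X_\star,V_\star)$ be the trajectory issued from $z_\star$, and let $\phi_\star=\phi(|X-X_\star|)$. Then
\begin{equation}\label{B-1}
\dot X=V,\qquad \dot V=-aV+b,\qquad a:=\kappa\E_\star\phi_\star\le\kappa,\qquad b:=\kappa\E_\star[\phi_\star V_\star].
\end{equation}
Since $|b|\le\kappa m$, variation of constants gives, with $A(t):=\int_0^ta\di s$,
\begin{equation}\label{B-2}
|V(t)-e^{-A(t)}v|\le\int_0^t|b|\di s\le\kappa\int_0^tm\di s .
\end{equation}
In particular, $|V|\le|v|+C_\tau$ and $|\dot V|\le\kappa|v|+C_\tau$ on $[0,\tau]$. These bounds justify the differentiations under $\E$ below. Differential inequalities are understood for almost every $t$.

\subsection{Previous results}

The next two propositions are quoted for comparison only.

\begin{proposition}[Ha--Wang \cite{HW,HWs}]\label{P-HW}
Let $\mui\in\cP_2$ be centered and have a bounded density.
\begin{enumerate}
\item If $\E e^{\alpha|v|}<\infty$ for some $\alpha>0$, the weak solution is unique. Under uniform bounds on these moments, it depends H\"older continuously on the datum in $W_1$ on bounded time intervals.
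\item Let $\beta<1$, and let $\gamma,l>1$ with $\gamma\beta<1$. Suppose that $\E[|x|^{D_1}+|v|^{D_2}]<\infty$, where $D_1>\frac{2l}{(l-1)(\gamma-1)}$ and $D_2\ge\max\{D_1,2l\}$. Then weak flocking holds, and $\cE(t)\lesssim t^{-(1-1/l)(\gamma-1)D_1}$.
\item Let $\beta=1$. If $|v|\le P_\infty$ on the support, $\E e^{\alpha|x|}<\infty$ and $\kappa>2(1+1/\alpha)P_\infty$, then weak flocking holds.
\end{enumerate}
\end{proposition}

\begin{proposition}[Markou \cite{M}]\label{P-M}
Let $0<\beta<1$, and let $\mui\in\cP_2$ be centered.
\begin{enumerate}
\item If $\E|v|^q<\infty$ for some $q>2/(1-\beta)$, then weak flocking holds. Moreover, $\sup_t|X(t)|\lesssim\cR$ and $\cE(t)\lesssim t^{-2(q-2)/(\beta q)}$.
\item If $\E\exp(\alpha|x|^{\delta_1}+\alpha|v|^{\delta_2})<\infty$ for some $\alpha,\delta_1,\delta_2>0$, then $\cE(t)\lesssim\exp(-ct^{\sigma/(\sigma+\beta)})$, where $\sigma=\min\{\delta_1,(1-\beta)\delta_2\}$.
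\end{enumerate}
\end{proposition}

\subsection{Description of main results}

Throughout, $d\ge1$ and $\kappa>0$ are arbitrary.

\begin{theorem}[Uniqueness and stability]\label{T1}
Every $\mui\in\cP_1$ generates exactly one weak solution. If two data $\mui,\nu^{\mathrm{in}}\in\cP_1$ have mean speed at most $M$, then
\[
W_1(\mu_t,\nu_t)\le Ce^{Ct}\,W_1(\mui,\nu^{\mathrm{in}}),\qquad t\ge0,\qquad C=C(\kappa,M).
\]
\end{theorem}

\begin{remark}
In \cite{HWs} the solution operator is described as non-Lipschitz. That paper allows all bounded Lipschitz weights. Our proof uses the integrability of the gradient of \eqref{A-2} along lines, and shows that no loss occurs for this weight.
\end{remark}

\begin{theorem}[Weak flocking]\label{T2}
Let $\mui\in\cP_2$ be centered.
\begin{enumerate}
\item For every $\beta\in[0,1]$, we have $\cE(t)\to0$.
\item For $0\le\beta<1$,
\[
\text{weak flocking}\quad\Longleftrightarrow\quad\int|v|^{\frac2{1-\beta}}\di\mui<\infty .
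\]
\item For $\beta=1$, weak flocking holds if
\begin{equation}\label{B-3}
\int\jb{x}^2e^{2|v|/\kappa}\di\mui<\infty,
\end{equation}
and only if
\begin{equation}\label{B-4}
\int\big(\jb{x\cdot\hat v}+x\cdot\hat v\big)^2e^{2|v|/\kappa}\di\mui<\infty .
\end{equation}
Weak flocking is equivalent to \eqref{B-3} in each of the following cases: $\mui$ has bounded spatial support; $\mui$ is the product of its $x$- and $v$-marginals; $\mui$ is invariant under $(x,v)\mapsto(x,Qv)$ for all $Q\in O(d)$.
\end{enumerate}
\end{theorem}

The proof, given in Section \ref{sec:4}, has three steps.
\begin{itemize}
\item Step A: a localized dissipation inequality for $m$ gives velocity alignment.
\item Step B: if $m$ is integrable, we bound each trajectory from above and from below.
\item Step C: $m$ is integrable if $\E\cR^p<\infty$ for some $p>1$, and also if cohesion holds.
\end{itemize}

\begin{corollary}[Threshold coupling strength]\label{C1}
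Let $\beta=1$, and let the centered datum $\mui\in\cP_2$ have finite spatial moments of all orders. Put
\[
\alpha_*:=\sup\{\alpha\ge0:\E e^{\alpha|v|}<\infty\}\in[0,\infty].
\]
Then weak flocking holds for $\kappa>2/\alpha_*$ and fails for $\kappa<2/\alpha_*$.
\end{corollary}

To describe the rates, fix any $\eta>0$. We introduce a set of outgoing particles,
\[
\Gamma:=\{z:\ |v|\ge\eta,\ x\cdot\hat v\ge|x|/2\},
\]
and three tail functions of the datum:
\[
H(r):=\E[|v|^2\one_{\cR>r}],\qquad F(r):=\PP(\cR>r),\qquad F_\Gamma(r):=\PP(\Gamma\cap\{\cR>r\}).
\]

\begin{theorem}[Alignment rates]\label{T3}
Let $0<\beta\le1$, and let $\mui\in\cP_2$ be centered, with $\E\cR^p<\infty$ for some $p>1$. In the following assertions $\sigma>0$, and all relations refer to large $r$ and $t$.
\begin{enumerate}
\item If $\beta<1$ and $0<F(r)\lesssim H(r)\lesssim H(2r)$, then
\[
\cE(t)\asymp H(t^{1/\beta}).
\]
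\item If $-\log F(r)\asymp-\log F_\Gamma(r)\asymp r^\sigma$, then
\[
-\log\cE(t)\asymp t^{\sigma/(\sigma+\beta)} .
\]
\item Let $\beta=1$. If $F(r)\asymp F_\Gamma(r)\asymp r^{-\sigma}$, then $\cE(t)\asymp t^{-\sigma}$. If $\log F(r)\sim\log F_\Gamma(r)\sim-\sigma(\log r)^2$, then $\log\cE(t)\sim-\sigma(\log t)^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare these results with Propositions \ref{P-HW} and \ref{P-M}.
\begin{enumerate}
\item Theorem \ref{T2}(2) adds the endpoint to Markou's sufficient condition and proves the converse. For $0<\beta<1$, every datum in $\cP_2$ that violates the criterion aligns without cohesion.
\item For $\beta=1$ and bounded velocities, \eqref{B-3} holds for all $\kappa>0$ and all data in $\cP_2$. Thus Proposition \ref{P-HW}(3) needs neither the exponential moment nor large coupling. On the other hand, \eqref{B-4} and the Cauchy--Schwarz inequality force $\E e^{|v|/\kappa}<\infty$; see \eqref{D-9}. So at $\beta=1$, polynomial tails are admissible in position and never in velocity.
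\item Let $0<\beta<1$, and take a density proportional to $\jb{x}^{-d-D_1}\jb{v}^{-d-D_2}$, with $D_1>2$ and $D_2>\max\{2,1/(1-\beta)\}$. Then $H(r)\asymp r^{-D_1}+r^{-(1-\beta)(D_2-2)}$, and
\[
\cE(t)\asymp t^{-\min\{D_1,\,(1-\beta)(D_2-2)\}/\beta}.
\]
For $(\beta,D_1,D_2)=(\frac12,3,10)$ the exponent is $6$. Propositions \ref{P-HW} and \ref{P-M} give exponents below $2.4$ and $3.2$.
\item For $0<\beta<1$, a density proportional to $\exp(-\jb{x}^{\delta_1}-\jb{v}^{\delta_2})$ satisfies the hypothesis of Theorem \ref{T3}(2) with $\sigma=\min\{\delta_1,(1-\beta)\delta_2\}$. The upper bound on $\cE$ is then Markou's. The lower bound shows that the exponent is attained by smooth positive densities, whichever tail dominates.
\item For $\beta=1$, the standard Gaussian on $\bbr^{2d}$ flocks weakly for every $\kappa>0$, and $\log\cE(t)\sim-\frac{\kappa^2}2(\log t)^2$.
\end{enumerate}
\end{remark}

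\section{Uniqueness and stability of weak solutions}\label{sec:3}

In this section the data need not be centered.

\subsection{Propagation of velocity moments}

Let $K(z,z_\star)\ge0$ be symmetric and let $\chi$ be nondecreasing. Whenever the left-hand side below converges absolutely, exchanging $z$ and $z_\star$ gives
\begin{equation}\label{C-1}
\E\E_\star\big[K\chi(|V|)(|V_\star|-|V|)\big]
=-\tfrac12\E\E_\star\big[K\big(\chi(|V|)-\chi(|V_\star|)\big)(|V|-|V_\star|)\big]\le0 .
\end{equation}

\begin{lemma}\label{L3.1}
Every weak solution satisfies $\E V(t)=\E v$ and
\begin{equation}\label{C-2}
\frac{\di}{\di t}|V|\le\kappa\E_\star[\phi_\star(|V_\star|-|V|)]\le-a|V|+\kappa m .
\end{equation}
Moreover, $\E\Psi(|V(t)|)\le\E\Psi(|v|)$ for every convex nondecreasing $\Psi:[0,\infty)\to[0,\infty)$.
\end{lemma}

\begin{proof}
By antisymmetry, $\E\dot V=0$. Inequality \eqref{C-2} follows from $\frac{\di}{\di t}|V|=\hat V\cdot\dot V$. For $k\ge0$, \eqref{C-2} and \eqref{C-1} with $\chi=\one_{(k,\infty)}$ show that $\E(|V|-k)_+$ is nonincreasing. Finally, $\Psi(s)-\Psi(0)$ is an integral of the functions $(s-k)_+$ against a nonnegative measure in $k$.
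\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $(X^0,V^0)$ and $(X^1,V^1)$ be the flows of two weak solutions $\mu$ and $\nu$. In this subsection, $\E$ denotes integration against an optimal coupling of the data, with variables $(x^0,v^0)$ and $(x^1,v^1)$. We write $\Delta X=X^1-X^0$, and similarly $\Delta V$, $\Delta x$ and $\Delta v$. For $0<\tau\le\min\{1,1/(8\kappa)\}$, set
\[
\phi^i:=\phi(|X^i-X^i_\star|),\qquad D:=\sup_{0\le t\le\tau}|\Delta X(t)| .
\]
As in \cite{CY,HW}, we estimate the mean deviation of trajectories. The obstacle is the unbounded factor $|V^0-V^0_\star|$. It disappears after integration in time, because a fast particle passes a slow one quickly. A similar idea underlies Pfaffelmoser's work on the Vlasov--Poisson system \cite{P}.

\begin{lemma}\label{L3.2}
For all pairs of initial points,
\begin{align*}
\int_0^\tau|\phi^1-\phi^0|\,|V^0-V^0_\star|\di t
&\le24\big(1+M+\min\{|v^0|,|v^0_\star|\}\big)(D+D_\star)\\
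&\quad+10(|\Delta v|+|\Delta v_\star|).
\end{align*}
\end{lemma}

\begin{proof}
We may assume $\beta>0$ and, by symmetry, $u:=|v^0|\ge|v^0_\star|$. Put
\[
u':=M+|v^0_\star|+|\Delta v|+|\Delta v_\star| .
\]
By \eqref{B-2} and Lemma \ref{L3.1}, on $[0,\tau]$ we have
\begin{equation}\label{C-3}
|V^i-v^i|\le\kappa\tau(|v^i|+M)\le\tfrac18(|v^i|+M),
\end{equation}
and the same holds for $V^i_\star$. In particular, $|V^0-V^0_\star|\le2(u+u')$.

\smallskip
\noindent$\bullet$ Case 1 ($u\le4u'$): Here $|V^0-V^0_\star|\le10u'$ and $|\phi^1-\phi^0|\le\min\{1,D+D_\star\}$. We use the bound $D+D_\star$ for the terms $M+|v^0_\star|$ of $u'$, and the bound $1$ for the other two terms.

\smallskip
\noindent$\bullet$ Case 2 ($u>4u'$): For $i=0,1$ we have $|v^i-v^0|+|v^i_\star|\le u'-M$. Hence \eqref{C-3} gives
\[
|V^i-V^i_\star-v^0|\le u'-M+\tfrac18(u+u'+M)\le u/2 .
\]
Let $e=v^0/u$ and $Y_\theta=(1-\theta)(X^0-X^0_\star)+\theta(X^1-X^1_\star)$ for $\theta\in[0,1]$. Then $\dot Y_\theta\cdot e\ge u/2$. Since $|\nabla\jb{Y}^{-\beta}|\le\beta\jb{Y\cdot e}^{-1-\beta}$, the substitution $s=Y_\theta(t)\cdot e$ yields
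\begin{align*}
\int_0^\tau|\phi^1-\phi^0|\di t
&\le(D+D_\star)\int_0^1\!\!\int_0^\tau\beta\jb{Y_\theta\cdot e}^{-1-\beta}\di t\di\theta\\
&\le(D+D_\star)\,\frac2u\int_\bbr\beta\jb{s}^{-1-\beta}\di s\le\frac8u(D+D_\star).
\end{align*}
It remains to use $|V^0-V^0_\star|\le3u$.
\end{proof}

We now prove the theorem. Subtracting the two velocity equations gives
\[
\frac{\di}{\di t}|\Delta V|\le\kappa\E_\star\big[\phi^1(|\Delta V_\star|-|\Delta V|)\big]
+\kappa\E_\star\big[|\phi^1-\phi^0|\,|V^0-V^0_\star|\big].
\]
The first term on the right has mean zero by symmetry. For the second we use Lemma \ref{L3.2}, together with
\[
\E\E_\star[\min\{|v^0|,|v^0_\star|\}D]\le\E_\star|v^0_\star|\;\E D\le M\,\E D
\]
and the symmetric bound for $D_\star$. The finite number $G:=\sup_{t\le\tau}\E|\Delta V(t)|$ therefore satisfies
\[
G\le(1+20\kappa)\E|\Delta v|+48\kappa(1+2M)\E D,\qquad \E D\le\E|\Delta x|+\tau G .
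\]
Choose $\tau=\tau(\kappa,M)$ so that also $48\kappa(1+2M)\tau\le\frac12$. Then
\[
\sup_{t\le\tau}W_1(\mu_t,\nu_t)\le\E D+G\le C(\kappa,M)\,W_1(\mui,\nu^{\mathrm{in}}).
\]
The mean speeds never exceed $M$, so we can iterate with the same $\tau$. This proves stability and uniqueness.

For existence, approximate $\mui$ in $W_1$ by measures with finitely many atoms. Each generates a solution $\mu^n$ through the weighted version of \eqref{A-1}, which is globally solvable because its right-hand side grows linearly. By stability, $(\mu^n)$ is a Cauchy sequence in $C([0,T];(\cP_1,W_1))$ for every $T$. Let $\mu$ be its limit. The nonlinear term in the weak formulation is the integral of a continuous function of linear growth against $\mu^n_t\otimes\mu^n_t\di t$. It passes to the limit, so $\mu$ is a weak solution. \qed

\section{Emergence of weak flocking}\label{sec:4}

From now on, $\mui\in\cP_2$ is centered. If $\beta=0$, then $V=e^{-\kappa t}v$ and Theorem \ref{T2} is immediate. We therefore assume $0<\beta\le1$. Set
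\[
\rho(t):=1+\E|x|+\int_0^tm\di s,\qquad\text{so that}\qquad\E\jb{X(t)}\le\rho(t).
\]

\subsection{Weak velocity alignment}

For $q\in\{1,2\}$, let
\[
N_q(t):=\E|V(t)|^q,\qquad S_q(t,r):=\E\big[|V(t)|^q\one_{|X(t)|>r}\big].
\]
Thus $N_1=m$ and $N_2=\cE$. For $q=2$, the next lemma is a form of the effective region estimate of \cite{HW,M}.

\begin{lemma}\label{L4.1}
For $q\in\{1,2\}$, almost every $t$ and all $r\ge2\rho(t)$,
\[
\dot N_q(t)\le-\frac\kappa2\,\phi(2r)\,\big(N_q(t)-2S_q(t,r)\big)_+ .
\]
\end{lemma}

\begin{proof}
Let $\xi=\hat V$ if $q=1$, and $\xi=2V$ if $q=2$. In both cases $(\xi-\xi_\star)\cdot(V-V_\star)\ge0$. The set $\Omega=\{|X(t)|\le r\}$ has $\PP(\Omega)\ge\frac12$, and $\phi_\star\ge\phi(2r)$ on $\Omega\times\Omega$. Hence
\[
\dot N_q=-\frac\kappa2\E\E_\star[\phi_\star(\xi-\xi_\star)\cdot(V-V_\star)]\le-\kappa\phi(2r)I,
\]
where
\[
0\le I:=\tfrac12\E\E_\star[\one_{\Omega\times\Omega}(\xi-\xi_\star)\cdot(V-V_\star)]
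=q\,\PP(\Omega)(N_q-S_q)-\E[\xi\one_\Omega]\cdot\E[V\one_\Omega].
\]
Since $\E V=0$, we have $\E[V\one_\Omega]=-\E[V\one_{\Omega^c}]$. The last product is thus at most $\PP(\Omega)S_1$ for $q=1$. For $q=2$, it is at most $2\PP(\Omega^c)S_2\le2\PP(\Omega)S_2$. In both cases $I\ge q\,\PP(\Omega)(N_q-2S_q)$. Together with $I\ge0$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
There is $K_0$ with $\rho(t)\le K_0t$ for $t\ge1$. For $K\ge2K_0$, $k>0$ and $t\ge1$, Lemma \ref{L3.1} and Markov's inequality give
\[
S_1(t,Kt)\le\E(|v|-k)_++kK_0/K=:\bar S .
\]
Also $\phi(2Kt)\ge1/(3Kt)$. Lemma \ref{L4.1} yields $\dot m\le-\frac\kappa{6Kt}(m-2\bar S)$, and hence $\limsup_{t\to\infty}m\le2\bar S$. Letting $K\to\infty$ and then $k\to\infty$, we get $m(t)\to0$. By Lemma \ref{L3.1} again,
\[
\cE(t)\le k\,m(t)+\E(|V(t)|^2-k^2)_+\le k\,m(t)+\E(|v|^2-k^2)_+ .
\]
Now let $t\to\infty$ and then $k\to\infty$.
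\end{proof}

In particular, $\rho(t)=o(t)$. For $\Lambda>0$, define the effective radius
\[
r_\Lambda(t):=\frac13\Big(\frac{\kappa t}{2\Lambda}\Big)^{1/\beta}.
\]
For $t$ beyond some $t_0=t_0(\Lambda)$, we have $r_\Lambda\ge2\rho\ge1$, and so $\frac\kappa2\phi(2r_\Lambda)\ge\frac\kappa2(3r_\Lambda)^{-\beta}=\Lambda/t$. Integrating Lemma \ref{L4.1} gives
\begin{equation}\label{D-1}
N_q(t)\le Ct^{-\Lambda}+2\Lambda t^{-\Lambda}\int_{t_0}^ts^{\Lambda-1}S_q(s,r_\Lambda(s))\di s,\qquad t\ge t_0 .
\end{equation}
The property we are after is
\begin{equation}\label{H}
B:=\kappa\int_0^\infty m(t)\di t<\infty .
\end{equation}
By \eqref{D-1} with $q=1$, $\Lambda=2$ and Fubini's theorem,
\begin{equation}\label{D-2}
\int_1^\infty S_1(t,r_2(t))\di t<\infty\quad\Longrightarrow\quad\eqref{H}.
\end{equation}

\subsection{Two-sided estimates along trajectories}

We project each trajectory on its initial direction:
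\[
y(t):=X(t)\cdot\hat v,\qquad w(t):=V(t)\cdot\hat v .
\]
The next lemma adapts to single trajectories the Lyapunov functional of Ha and Liu \cite{HL} and the conserved quantity of the one-dimensional model \cite{HKPZ}. It does not assume \eqref{H}.

\begin{lemma}\label{L4.2}
For $0\le s\le t$,
\begin{equation}\label{D-3}
\kappa\big|\Phi(|X(t)|)-\Phi(|X(s)|)\big|\le|V(s)|-|V(t)|+4\kappa\rho(t).
\end{equation}
If $v\ne0$ and $w\ge0$ on $[0,t]$, then
\begin{equation}\label{D-4}
w(t)+\kappa\Phi(y(t))\ge|v|+\kappa\Phi(y(0))-4\kappa\rho(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $U=\E_\star\Phi(|X-X_\star|)$. Then $|U-\Phi(|X|)|\le\rho$, and \eqref{C-2} gives
\[
\kappa|\dot U|\le a|V|+\kappa m\le-\frac{\di}{\di t}|V|+2\kappa m .
\]
Integration over $[s,t]$ proves \eqref{D-3}.

Next, let $\widetilde U=\E_\star\Phi((X-X_\star)\cdot\hat v)$, so that $|\widetilde U-\Phi(y)|\le\rho$. Since $\phi((X-X_\star)\cdot\hat v)\ge\phi_\star$ and $w\ge0$,
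\[
\kappa\frac{\di\widetilde U}{\di t}
=\kappa\E_\star\big[\phi((X-X_\star)\cdot\hat v)(w-V_\star\cdot\hat v)\big]
\ge aw-\kappa m\ge-\dot w-2\kappa m .
\]
Integration over $[0,t]$ proves \eqref{D-4}.
\end{proof}

\begin{proposition}\label{P4.1}
Assume \eqref{H}. The following estimates hold uniformly in $z$ and $t$.
\begin{enumerate}
\item $|V(t)|\le|v|+B$ and $\jb{X(t)}\lesssim\cR$. If $\beta=1$, then also $\jb{X(t)}e^{|V(t)|/\kappa}\lesssim\cR$.
\item If $|v|\ge\eta>0$, then $w$ takes the value $\eta$ at a first time $t_\eta\in[0,\infty)$, and
\[
\kappa\Phi(y(t_\eta))\ge|v|+\kappa\Phi(x\cdot\hat v)-\eta-C .
\]
\item The distance $\ell(z):=\liminf_{t\to\infty}|X(t)|$ satisfies
\[
\kappa\Phi(\ell)\ge|v|+\kappa\Phi(x\cdot\hat v)-C .
\]
\end{enumerate}
\end{proposition}

For $\beta<1$, the bound $\jb{X}\lesssim\cR$ is Markou's confinement estimate (Proposition \ref{P-M}), obtained here under a weaker hypothesis.

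\begin{proof}
By \eqref{H}, the function $\rho$ is bounded.

(1) The velocity bound follows from \eqref{B-2}. Inequality \eqref{D-3} with $s=0$ gives
\[
|V(t)|+\kappa\Phi(|X(t)|)\le|v|+\kappa\Phi(|x|)+C,
\]
and \eqref{A-5} yields the other two bounds.

(2) Since $y$ is bounded, $w=\dot y$ cannot remain above $\eta$ forever. Now apply \eqref{D-4} on $[0,t_\eta]$.

(3) If $|v|<1$, use \eqref{D-3} with $s=0$. If $|v|\ge1$, take $\eta=1$ in (2). By \eqref{B-2}, the component of $V$ orthogonal to $\hat v$ has length at most $B$, so $|V(t_1)|\le1+B$. For $t\ge t_1$, \eqref{D-3} gives
\[
\kappa\Phi(|X(t)|)\ge\kappa\Phi(|X(t_1)|)-C\ge\kappa\Phi(y(t_1))-C .
\]
We conclude by (2).
\end{proof}

\subsection{Integrability of the mean speed}

\begin{proposition}\label{P4.2}
Property \eqref{H} holds under either of the following assumptions:
\[
\textup{(a)}\ \ \E\cR^p<\infty\ \text{ for some }p>1;\qquad\qquad
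\textup{(b)}\ \ \sup_{t\ge0}\E|X(t)|^2<\infty .
\]
\end{proposition}

In each case we verify the hypothesis of \eqref{D-2}.

\subsubsection{Assumption \textup{(a)} with $\beta<1$}
Let $n=p/(1-\beta)$. By Lemma \ref{L3.1} and Minkowski's inequality, $\E|V(t)|^n\le\E|v|^n$ and $\E|X(t)-x|^n\le t^n\E|v|^n$. Therefore
\[
\PP(|X(t)|>r_2(t))\lesssim r_2(t)^{-p}+\big(t/r_2(t)\big)^n\lesssim t^{-p/\beta}.
\]
H\"older's inequality gives
\[
S_1(t,r_2(t))\lesssim t^{-\frac p\beta(1-\frac1n)}=t^{-1-\frac{p-1}\beta},
\]
which is integrable at infinity.

\subsubsection{Assumption \textup{(a)} with the critical exponent $\beta=1$}
Let $\varepsilon=\kappa/24$, so that $r_2(t)=2\varepsilon t$. Choose $\lambda\in(1/\kappa,p/\kappa)$, and then $\delta\in(0,1)$ with
\[
\kappa_\delta:=\kappa\frac{(1-\delta)^2}{1+2\delta}>\frac1\lambda .
\]
Let $h(s)=(e^{\lambda s}-e^{\lambda\varepsilon})_+$ and $h'(s)=\lambda e^{\lambda s}\one_{s>\varepsilon}$. Define
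\[
\omega:=\max\{|X|,\varepsilon t\},\qquad J(t):=\E[\omega\,h(|V|)],\qquad \mathcal D(t):=\E[h'(|V|)\,|V|].
\]
On bounded time intervals, all integrands below are dominated by a multiple of $\jb{x}\jb{v}^2e^{\lambda|v|}\jb{v_\star}\lesssim\cR^p\jb{v_\star}$. Thus $J$ is finite and locally absolutely continuous.

\smallskip
\noindent$\bullet$ Step 1 (Transport term): Where $h(|V|)\neq0$, we have $|V|>\varepsilon$, and so $\dot\omega\le|V|$. Also $h\le h'/\lambda$. With \eqref{C-2}, this gives
\begin{equation}\label{D-5}
\dot J\le\frac1\lambda\mathcal D+\kappa\E\E_\star\big[\phi_\star\,\omega\,h'(|V|)(|V_\star|-|V|)\big].
\end{equation}
We split the last term according to whether $z_\star$ lies in the bulk
\[
\Omega_t:=\{|X(t)|\le\delta\varepsilon t,\ |V(t)|\le\delta\varepsilon\}.
\]
Since $\rho(t)=o(t)$ and $m(t)\to0$, we have $\PP(\Omega_t)\ge1-\delta$ for large $t$. We also take $t$ so large that $\delta\varepsilon t\ge1$.

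\smallskip
\noindent$\bullet$ Step 2 (Interaction with the bulk): If $z_\star\in\Omega_t$ and $|V|>\varepsilon$, then
\[
\phi_\star\omega\ge\frac{\omega}{1+|X|+\delta\varepsilon t}\ge\frac1{1+2\delta},\qquad
|V_\star|-|V|\le-(1-\delta)|V| .
\]
This part of the last term in \eqref{D-5} is therefore at most $-\kappa_\delta\mathcal D$.

\smallskip
\noindent$\bullet$ Step 3 (Remaining interactions): Since $h'(|V|)=0$ on $\Omega_t$, the rest is an integral over the symmetric set $\Omega_t^c\times\Omega_t^c$. Write
\[
\omega=\min\{\omega,\omega_\star\}+(\omega-\omega_\star)_+ .
\]
The first summand gives a nonpositive contribution by \eqref{C-1}. For the second, note that
\[
\phi_\star(\omega-\omega_\star)_+\le\phi_\star|X-X_\star|\le1 .
\]
Its contribution is thus at most $\kappa m\,\E h'(|V|)\le\kappa m\mathcal D/\varepsilon$.

\smallskip
\noindent$\bullet$ Step 4 (Conclusion): For large $t$, we have shown that
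\[
\dot J\le-\Big(\kappa_\delta-\frac1\lambda-\frac{\kappa m(t)}\varepsilon\Big)\mathcal D .
\]
The bracket tends to a positive limit and $J\ge0$, so $\mathcal D$ is integrable on $(0,\infty)$. Since $\mathcal D\ge\lambda\E(|V|-\varepsilon)_+$, the function
\[
Z:=|x|+\int_0^\infty(|V(t)|-\varepsilon)_+\di t
\]
satisfies $\E Z<\infty$. Finally, $|X(t)|\le Z+\varepsilon t$, and hence
\[
S_1(t,2\varepsilon t)\le\E(|V(t)|-\varepsilon)_++\varepsilon\,\PP(Z>\varepsilon t).
\]
The integral of the right-hand side over $(0,\infty)$ is at most $2\E Z$.

\subsubsection{Assumption \textup{(b)}}
We first show that cohesion forces some extra decay of the initial velocity tail. Let $t$ be large and $|v|\ge t^{2/\beta}$. Suppose that $w\ge0$ on $[0,s]$ for some $s\le t$. By \eqref{B-2},
\[
0\le y(s)-y(0)\le t\big(|v|+\kappa m(0)t\big)\le2|v|^{1+\beta/2}.
\]
Since $\phi(r)\le|r|^{-\beta/2}$, the increment of $\Phi$ over any interval of length $l$ is at most $Cl^{1-\beta/2}$. Also $\rho(s)\lesssim t\le|v|^{\beta/2}$. Hence \eqref{D-4} yields
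\[
w(s)\ge|v|-C|v|^{1-\beta^2/4}-C|v|^{\beta/2}\ge|v|/2 .
\]
By continuity, $w\ge|v|/2$ on all of $[0,t]$. Thus $t|v|/2\le|X(t)-x|$, and (b) gives
\[
\E\big[|v|^2\one_{|v|\ge t^{2/\beta}}\big]\lesssim t^{-2}.
\]
Consequently, $\E(|v|-k)_+\lesssim k^{-1-\beta}$ for large $k$.

Now $r_2(t)\gtrsim t$ for $t\ge1$. Lemma \ref{L3.1}, assumption (b) and Chebyshev's inequality give
\[
S_1(t,r_2(t))\le k\,\PP(|X(t)|>r_2(t))+\E(|v|-k)_+\lesssim kt^{-2}+k^{-1-\beta}.
\]
For $k=t^{2/(2+\beta)}$, the right-hand side is $2t^{-1-\beta/(2+\beta)}$, which is integrable at infinity. This completes the proof of Proposition \ref{P4.2}. \qed

\subsection{Weak spatial cohesion}

\begin{proof}[Proof of Theorem \ref{T2}(2) and (3)]
For data in $\cP_2$, both sufficient conditions say that $\E\cR^2<\infty$. Propositions \ref{P4.2}(a) and \ref{P4.1}(1) then give $\sup_t\E|X(t)|^2\lesssim\E\cR^2$. Alignment has already been proved.

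Conversely, assume weak flocking. Then \eqref{H} holds by Proposition \ref{P4.2}(b), and $\E\ell^2<\infty$ by Fatou's lemma. Proposition \ref{P4.1}(3) and \eqref{A-5} give
\begin{align*}
|v|^{1/(1-\beta)}&\lesssim\jb{x}+\ell&&(\beta<1),\\
\big(\jb{x\cdot\hat v}+x\cdot\hat v\big)e^{|v|/\kappa}&\lesssim\jb{\ell}&&(\beta=1).
\end{align*}
Squaring and integrating proves both necessary conditions.

It remains to deduce \eqref{B-3} from \eqref{B-4} in the three listed cases. Since $\jb{s}+s\ge1/(2\jb{s})$, condition \eqref{B-4} implies
\begin{equation}\label{D-9}
\E\big[\jb{x}^{-2}e^{2|v|/\kappa}\big]<\infty .
\end{equation}
For bounded spatial support, this is \eqref{B-3}. For product data it gives $\E e^{2|v|/\kappa}<\infty$, and \eqref{B-3} follows from $\E\jb{x}^2<\infty$. In the third case, we may replace the weight in \eqref{B-4} by its average over the directions $\hat v$. For each pair $\pm\hat v$, one of the two weights is at least $1+(x\cdot\hat v)^2$. The average is therefore at least $\frac12(1+|x|^2/d)$.
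\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $2/\kappa<\alpha_*$, H\"older's inequality gives \eqref{B-3}. Conversely, weak flocking implies \eqref{D-9}. For $0<\theta<1$, we then have
\[
\E e^{2\theta|v|/\kappa}\le\Big(\E\big[\jb{x}^{-2}e^{2|v|/\kappa}\big]\Big)^\theta\Big(\E\jb{x}^{\frac{2\theta}{1-\theta}}\Big)^{1-\theta}<\infty .
\]
Hence $\alpha_*\ge2/\kappa$.
\end{proof}

\section{Optimal alignment rates}\label{sec:5}

This section proves Theorem \ref{T3}. By Proposition \ref{P4.2}(a), property \eqref{H} holds. So $\rho$ is bounded and Proposition \ref{P4.1} applies. From $\jb{X}\le2\jb{X-X_\star}\jb{X_\star}$, we obtain
\begin{equation}\label{E-1}
a\le2\kappa\,\E_\star\jb{X_\star}\,\jb{X}^{-\beta}\lesssim\jb{X}^{-\beta}\le\jb{y}^{-\beta}.
\end{equation}

We also need to know that the forcing $b$ is small far away. Let $g\ge0$ satisfy $\int_0^\infty e^{g}m\di s<\infty$. For any sequence $(z_n)$,
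\begin{equation}\label{E-2}
|X(s,z_n)|\to\infty\ \text{ for each }s>0
\quad\Longrightarrow\quad\int_0^\infty e^{g(s)}|b(s,z_n)|\di s\to0 .
\end{equation}
Indeed, $b(s,z_n)\to0$ by dominated convergence in $z_\star$, because $\beta>0$. Since $|b|\le\kappa m$, dominated convergence in $s$ applies as well.

\subsection{Polynomially decaying distribution class}

Let $\beta<1$. We first show that a particle keeps a fixed fraction of its speed for a time of order $\cR^\beta$.

\begin{lemma}\label{L5.1}
For each $\eta'>0$, there are $c_0,r_0>0$ such that
\[
|v|\ge\eta',\quad\cR\ge r_0,\quad0\le t\le c_0\cR^\beta\quad\Longrightarrow\quad|V(t)|\ge|v|/4 .
\]
\end{lemma}

\begin{proof}
If $r_0$ is large, then $\int_0^\infty|b|\di s\le|v|/4$ for all such $z$. This is clear if $|v|\ge4B$. If $|v|\le4B$ and $\cR\to\infty$, then $|X(s)|\ge|x|-5Bs\to\infty$, and we use \eqref{E-2} with $g=0$.

Let $T=\sup\{t:A(t)\le\log2\}$. By \eqref{B-2}, we have $w\ge|v|/4$ on $[0,T]$, and $|V|\le2|v|$ at all times. It suffices to prove $T\gtrsim\cR^\beta$. We may assume $T<\infty$, so that $A(T)=\log2$.

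\smallskip
\noindent$\bullet$ Case 1 ($|v|^{1/(1-\beta)}\ge\cR/2$): Let $s_0$ minimize $|y|$ on $[0,T]$. Then $|y(s)|\ge|v||s-s_0|/4$ on this interval. By \eqref{E-1}, $\log2\lesssim|v|^{-\beta}T^{1-\beta}$. Hence $T\gtrsim|v|^{\beta/(1-\beta)}\gtrsim\cR^\beta$.

\smallskip
\noindent$\bullet$ Case 2 ($\jb{x}\ge\cR/2$): Since $|v|\le\cR^{1-\beta}$, we have $\jb{X(s)}\ge\cR/4$ for $s\le\cR^\beta/8$. For these $s$, \eqref{E-1} gives $A(s)\lesssim s\cR^{-\beta}$. Again $T\gtrsim\cR^\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
The function $H$ is nonincreasing, and $H(r)\lesssim H(2r)$. Hence $H(cr)\asymp H(r)$ for each fixed $c>0$, and there is $n>0$ with
\begin{equation}\label{E-3}
H(s^{1/\beta})\lesssim(t/s)^nH(t^{1/\beta})\qquad\text{for large }s\text{ and all }t\ge s .
\end{equation}
For large $r$, Proposition \ref{P4.1}(1) gives
\[
S_2(t,r)\le\E\big[(|v|+B)^2\one_{C\cR>r}\big]\lesssim H(r/C)+F(r/C)\lesssim H(r).
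\]
We insert this and \eqref{E-3} into \eqref{D-1}, with $\Lambda=n+1$ and $t_0$ large. Since \eqref{E-3} also gives $t^{-n}\lesssim H(t^{1/\beta})$, we obtain $\cE(t)\lesssim H(t^{1/\beta})$.

For the lower bound, choose $\eta'>0$ with $(\eta')^2F(r)\le H(r)/2$ for large $r$. Put $r=(t/c_0)^{1/\beta}$. For large $t$, Lemma \ref{L5.1} yields
\[
\cE(t)\ge\tfrac1{16}\E\big[|v|^2\one_{\cR>r,\ |v|\ge\eta'}\big]\ge\tfrac1{32}H(r)\gtrsim H(t^{1/\beta}).\qedhere
\]
\end{proof}

\subsection{Exponentially decaying distribution class}

Now let $0<\beta\le1$. For lighter tails, we must follow outgoing particles well beyond the time $\cR^\beta$.

\begin{lemma}\label{L5.2}
There is $C_1>0$ with the following property. For every $g\ge0$ with $\int_0^\infty e^gm\di s<\infty$, there is $r_0$ such that
\[
z\in\Gamma,\quad\cR\ge r_0,\quad C_1s\cR^{-\beta}\le g(s)\ \text{ on }[0,t]
\quad\Longrightarrow\quad|V(t)|\ge\frac\eta2e^{-g(t)} .
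\]
\end{lemma}

\begin{proof}
For $z\in\Gamma$, \eqref{B-2} gives $y(s)\ge|x|/2+s(e^{-\kappa s}|v|-B)$. For each $s>0$, this tends to infinity as $\cR\to\infty$. By \eqref{E-2}, we can choose $r_0$ so that $\int_0^\infty e^g|b|\di s\le\eta/2$ whenever $z\in\Gamma$ and $\cR\ge r_0$.

Up to the time $t_\eta$ we have $w\ge\eta$, so we may assume $t>t_\eta$. By Proposition \ref{P4.1}(2),
\[
y(t_\eta)\ge|x|/2,\qquad\kappa\Phi(y(t_\eta))\ge|v|+\kappa\Phi(|x|/2)-C .
\]
By \eqref{A-5}, these inequalities imply $\jb{y(t_\eta)}\gtrsim\cR$.

Suppose that $w\ge0$ on $[t_\eta,s]$ for some $s\le t$. On this interval, $y$ is nonnegative and nondecreasing. So \eqref{E-1} gives $a\le\lambda:=C_1\cR^{-\beta}$, with $C_1$ independent of $g$. Thus $\dot w\ge-\lambda w-|b|$ there, and
\[
e^{\lambda s}w(s)\ge\eta-\int_{t_\eta}^se^{\lambda s'}|b(s')|\di s'\ge\frac\eta2 .
\]
By continuity, $w$ stays positive up to time $t$. Hence $w(t)\ge\frac\eta2e^{-\lambda t}\ge\frac\eta2e^{-g(t)}$.
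\end{proof}

For the upper bound, suppose that $F$ decays faster than every power. Then all velocity moments are finite, and they are bounded in time by Lemma \ref{L3.1}. Proposition \ref{P4.1}(1) and H\"older's inequality give $S_2(t,r)\le C_\delta F(r/C)^{1-\delta}$ for every $\delta\in(0,1)$. Lemma \ref{L4.1}, with a constant radius $r\ge2\sup\rho$, then yields
\begin{equation}\label{E-4}
\cE(t)\le\cE(0)\,e^{-ctr^{-\beta}}+2C_\delta F(r/C)^{1-\delta},\qquad t\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
Let $\theta=\sigma/(\sigma+\beta)$. Taking $r=t^{1/(\sigma+\beta)}$ in \eqref{E-4} gives $\cE(t)\lesssim e^{-4c_1t^\theta}$ for some $c_1>0$.

Since $m\le\sqrt\cE$, the function $g(s)=c_1s^\theta$ is admissible in Lemma \ref{L5.2}. Choose $K$ with $C_1K^{-\beta}\le c_1$. If $\cR>Kt^{1/(\sigma+\beta)}$ and $s\le t$, then
\[
C_1s\cR^{-\beta}\le c_1s\,t^{\theta-1}\le g(s).
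\]
For large $t$, the lemma therefore gives
\[
\cE(t)\ge\frac{\eta^2}4e^{-2c_1t^\theta}F_\Gamma\big(Kt^{1/(\sigma+\beta)}\big)\ge e^{-Ct^\theta}.\qedhere
\]
\end{proof}

\subsection{Critical exponent case}

\begin{proof}[Proof of Theorem \ref{T3}(3)]
Apply Lemma \ref{L5.2} with $g\equiv C_1$ to the points of $\Gamma$ with $\cR>t$. This gives $\cE(t)\gtrsim F_\Gamma(t)$ for large $t$, which proves both lower bounds.

Suppose that $F(r)\lesssim r^{-\sigma}$. By Proposition \ref{P4.1}(1), $|V|\le\kappa\log(C\cR/r)$ on $\{|X|>r\}$. Hence
\[
S_2(t,r)\le\kappa^2\,\E\big(\log(C\cR/r)\big)_+^2=\kappa^2\int_0^\infty2s\,F(re^s/C)\di s\lesssim r^{-\sigma}.
\]
Now \eqref{D-1} with $\Lambda=\sigma+1$ gives $\cE(t)\lesssim t^{-\sigma}$.

Suppose instead that $\log F(r)\sim-\sigma(\log r)^2$. Taking $r=t/(\log t)^3$ in \eqref{E-4} gives
\[
\limsup_{t\to\infty}\frac{\log\cE(t)}{(\log t)^2}\le-(1-\delta)\sigma ,
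\]
and we let $\delta\to0$.
\end{proof}

\section{Conclusion}\label{sec:6}

For the weight \eqref{A-2}, the KCS model is well posed for all data with finite first moments, and all data with finite second moments align. Spatial cohesion is the only possible obstruction to weak flocking. For $\beta<1$, it is characterized completely by one velocity moment. For $\beta=1$, it is characterized for product, velocity-isotropic and spatially bounded data, and the threshold coupling strength is determined whenever all spatial moments are finite.

Two points remain open. For general data at $\beta=1$, conditions \eqref{B-3} and \eqref{B-4} differ by a weight of polynomial size in $x$, and we have not found a single equivalent condition. Also, the two-sided rates of Theorem \ref{T3} assume regular tails, and those of parts (2) and (3) assume enough outgoing particles. We do not determine the exact rate without such assumptions.

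\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{CFRT} J. A. Carrillo, M. Fornasier, J. Rosado and G. Toscani, \emph{Asymptotic flocking dynamics for the kinetic Cucker--Smale model}, SIAM J. Math. Anal. 42 (2010), 218--236.

\bibitem{CY} Z. Chen and X. Yin, \emph{The kinetic Cucker--Smale model: well-posedness and asymptotic behavior}, SIAM J. Math. Anal. 51 (2019), 3819--3853.

\bibitem{CS} F. Cucker and S. Smale, \emph{Emergent behavior in flocks}, IEEE Trans. Automat. Control 52 (2007), 852--862.

\bibitem{HKPZ} S.-Y. Ha, J. Kim, J. Park and X. Zhang, \emph{Complete cluster predictability of the Cucker--Smale flocking model on the real line}, Arch. Ration. Mech. Anal. 231 (2019), 319--365.

\bibitem{HL} S.-Y. Ha and J.-G. Liu, \emph{A simple proof of the Cucker--Smale flocking dynamics and mean-field limit}, Commun. Math. Sci. 7 (2009), 297--325.

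\bibitem{HT} S.-Y. Ha and E. Tadmor, \emph{From particle to kinetic and hydrodynamic descriptions of flocking}, Kinet. Relat. Models 1 (2008), 415--435.

\bibitem{HW} S.-Y. Ha and X. Wang, \emph{On the weak flocking of the kinetic Cucker--Smale model in a fully non-compact support setting}, arXiv:2507.07493.

\bibitem{HWs} S.-Y. Ha and X. Wang, \emph{Weak stability and random mean-field limit of the phase-spatially extended kinetic Cucker--Smale model}, arXiv:2607.23906.

\bibitem{HWc} S.-Y. Ha and X. Wang, \emph{Weak flocking for phase-spatially extended kinetic Cucker--Smale equation in a confining force field}, arXiv:2608.22709.

\bibitem{HWX} S.-Y. Ha, X. Wang and X. Xue, \emph{On the exponential weak flocking for the kinetic Cucker--Smale model with non-compact support}, Math. Models Methods Appl. Sci. (2025).

\bibitem{KMT} T. K. Karper, A. Mellet and K. Trivisa, \emph{Existence of weak solutions to kinetic flocking models}, SIAM J. Math. Anal. 45 (2013), 215--243.

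\bibitem{M} I. Markou, \emph{Weak and sharp stretched-exponential flocking in the kinetic Cucker--Smale model with noncompactly supported initial data}, arXiv:2611.02232.

\bibitem{P} K. Pfaffelmoser, \emph{Global classical solutions of the Vlasov--Poisson system in three dimensions for general initial data}, J. Differential Equations 95 (1992), 281--303.

\bibitem{WX} X. Wang and X. Xue, \emph{Formation behaviour of the kinetic Cucker--Smale model with non-compact support}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1315--1346.

\end{thebibliography}

\end{document}
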